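\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\KDE}{\widehat{f}_{\operatorname{KDE}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bgamma}{\bm{\gamma}}

\begin{document}

\title{A short proof of the oracle inequality\\ for two-stage density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A density can be estimated by regressing on responses that are generated by an undersmoothed kernel estimator. Bos and Schmidt-Hieber derived an oracle inequality for this method, treating the dependence among the responses by Poissonization. We give a short and self-contained proof, in which one elementary maximal inequality is applied once to each half of the sample. The argument also removes a factor $\log^2(n)$ from the complexity term, lowers the constants in front of the approximation and optimization errors, and works for every bandwidth.
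\end{abstract}

\section{Introduction}

Regression methods need responses, and in density estimation there are none. One remedy is to manufacture them: a kernel density estimator is computed from one half of the data, and its values at the points of the other half serve as responses. Bos and Schmidt-Hieber \cite{BSH} analyzed this two-stage method. Their main result, Theorem 3.1 in \cite{BSH}, is an oracle inequality for an arbitrary regression method in the second stage. From it they deduce fast convergence rates for deep ReLU networks if the density is a composition of simpler functions.

The responses are dependent, since they are all computed from the same observations. The proof in \cite{BSH} creates independence between different regions of the sample space. To this end, the cube is cut into bins, the bins are sorted into $3^d$ classes, and the kernel sample is replaced by a Poisson process. Moments of all orders are then bounded via Bell numbers, the tails of a normalized maximum are integrated, and an exceptional event is treated separately. A further lemma, imported from \cite{SH}, converts the empirical risk into the risk.

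In this article we show that these steps can be dispensed with. Given the design points, the noise term is already an average of i.i.d.\ random variables, indexed by the kernel sample. Their variance is bounded in one line by the Cauchy--Schwarz inequality. A maximal inequality that follows from $e^x\leq 1+x+x^2$ then controls the noise term, and the same inequality also relates the empirical risk to the risk. The proof uses no result from \cite{BSH} or \cite{SH} and quotes no concentration inequality.

Section \ref{S:Model} recalls the estimator. Section \ref{S:Main} contains the oracle inequality, the idea behind its proof and consequences for neural networks. Earlier work and the origin of our tools are discussed in Section \ref{S:Lit}. The theorem is proved in Section \ref{S:Proofs}, and two elementary kernel estimates are verified in Section \ref{S:Tech}.

\subsection{Notation}

Bold letters stand for vectors, $|\cdot|_\infty$ and $|\cdot|_1$ for the maximum norm and the $\ell_1$-norm, and $\|\cdot\|_\infty$ for the supremum norm of a function. The symbols $\partial^{\bgamma}$, $\by^{\bgamma}$ and $\bgamma!$ have their usual multi-index meaning. Following \cite{BSH}, $\lfloor\beta\rfloor$ is the largest integer strictly below $\beta$. Logarithms are natural. With the density $f_0$ and the design points $\bX_i$ introduced next, we put
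\[
\|g\|^2:=\int g^2f_0,\qquad
\langle g,g'\rangle_n:=\frac1n\sum_{i=1}^n g(\bX_i)g'(\bX_i),\qquad
\|g\|_n^2:=\langle g,g\rangle_n .
\]

\section{Density estimation as a regression problem}\label{S:Model}

The data are $2n$ independent random vectors $\bX_1,\ldots,\bX_n,\bX_1',\ldots,\bX_n'$ with a common density $f_0$ on $[0,1]^d$. We call the $\bX_i$ the design points and the $\bX_\ell'$ the kernel sample. A kernel is a bounded measurable function $K:\R\to\R$ that vanishes outside $[-1,1]$ and has integral one. It may take negative values. It is of order $s$ if $\int u^mK(u)\,du=0$ for all integers $1\leq m\leq s$. For a bandwidth $h>0$, let
\[
K_h(\bu):=h^{-d}\prod_{r=1}^dK(u_r/h),\qquad
\kappa:=\int_{\R^d}|K_h|=\Big(\int_{\R}|K|\Big)^d\geq 1 .
\]

\textbf{Step 1:} Generate the responses
\[
Y_i:=\KDE(\bX_i),\quad i=1,\ldots,n,\qquad\text{where}\quad
\KDE(\bx):=\frac1n\sum_{\ell=1}^nK_h(\bX_\ell'-\bx).
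\]

\textbf{Step 2:} Use any method to fit a function $\wh f$ from a given class $\mF$ to the pairs $(\bX_i,Y_i)$.

\medskip
The output $\wh f$ is called a two-stage estimator. Its risk is $R(\wh f,f_0):=\E\|\wh f-f_0\|^2$, and its optimization error is
\[
\Delta_n(\wh f,f_0):=\E\bigg[\frac1n\sum_{i=1}^n\big(Y_i-\wh f(\bX_i)\big)^2-\inf_{f\in\mF}\frac1n\sum_{i=1}^n\big(Y_i-f(\bX_i)\big)^2\bigg].
\]
In \cite{BSH}, it is required that $1/h$ is an integer and that
\begin{equation}\label{eq.h}
(\log(n)/n)^{1/d}\leq h\leq 2(\log(n)/n)^{1/d}.
\end{equation}
We leave $h$ arbitrary, as this causes no additional work.

\section{Main results}\label{S:Main}

We work with the same smoothness class as \cite{BSH}. For $\beta,Q>0$, a density $f$ on $[0,1]^d$ belongs to $\mathcal{C}_d^\beta([0,1]^d,Q)$ if its extension by zero to $\R^d$ satisfies
\[
\sum_{|\bgamma|_1<\beta}\|\partial^{\bgamma}f\|_\infty
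+\sum_{|\bgamma|_1=\lfloor\beta\rfloor}\ \sup_{\bx\neq\by}
\frac{|\partial^{\bgamma}f(\bx)-\partial^{\bgamma}f(\by)|}{|\bx-\by|_\infty^{\beta-\lfloor\beta\rfloor}}\leq Q .
\]
In particular, $\|f\|_\infty\leq Q$. The covering number $\mN_{\mF}(\delta)$ is the least size of a subset of $\mF$ that approximates every element of $\mF$ to within $\delta$ in the supremum norm.

\begin{Theorem}[Oracle inequality]\label{T:Oracle}
Let $n\geq3$, $h>0$, $f_0\in\mathcal{C}_d^\beta([0,1]^d,Q)$ and $F\geq\max\{Q,1\}$. Suppose that $K$ is of order $\lfloor\beta\rfloor$ and that the two-stage estimator $\wh f$ takes values in a class $\mF\subseteq\{f:\|f\|_\infty\leq F\}$. Then, for every $\delta>0$,
\begin{align*}
R(\wh f,f_0)\leq{}& C_1\Big(1+\frac{\log(n)}{nh^d}\Big)\frac{\log\mN_{\mF}(\delta)}{n}+C_2\delta+C_3h^{2\beta}\\
&+4\Delta_n(\wh f,f_0)+5\inf_{f\in\mF}\|f-f_0\|^2,
\end{align*}
with $C_1=16F^2+128\kappa F^2(4\|K\|_\infty)^d$, $C_2=32\kappa F$ and $C_3=32\kappa^2F^2$.
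\end{Theorem}

For the bandwidths \eqref{eq.h}, we have $\log(n)\leq nh^d$, and the theorem gives
\begin{equation}\label{eq.BSH}
\begin{aligned}
R(\wh f,f_0)\leq{}& 2C_1\frac{\log\mN_{\mF}(\delta)}{n}+C_2\delta+4^\beta C_3\Big(\frac{\log(n)}{n}\Big)^{2\beta/d}\\
&+4\Delta_n(\wh f,f_0)+5\inf_{f\in\mF}\|f-f_0\|^2 .
\end{aligned}
\end{equation}
Theorem 3.1 of \cite{BSH} asserts a bound of this form with the larger quantity $\log^2(n)\log(\max\{n,\mN_{\mF}(\delta)\})$ in place of $\log\mN_{\mF}(\delta)$, and with $6$ and $7$ in place of $4$ and $5$. It is therefore contained in \eqref{eq.BSH}.

To see why the dependence does no harm, split $\KDE-f_0=\xi+b$ into its stochastic part and its bias,
\[
\xi(\bx):=\KDE(\bx)-\E\KDE(\bx),\qquad b(\bx):=\E\KDE(\bx)-f_0(\bx).
\]
The quantity to be controlled is the correlation $\langle\xi,g\rangle_n$ of the noise with a candidate error $g=f-f_0$. Summing over the design points first, we obtain
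\begin{equation}\label{eq.swap}
\langle\xi,g\rangle_n=\frac1n\sum_{\ell=1}^n\psi_g(\bX_\ell')-\int\psi_gf_0,
\qquad
\psi_g(\bu):=\frac1n\sum_{i=1}^nK_h(\bu-\bX_i)g(\bX_i).
\end{equation}
The function $\psi_g$ does not involve the kernel sample. Conditionally on the design points, \eqref{eq.swap} is thus a centered average of i.i.d.\ variables. Such averages are handled by the following standard bound.

\begin{Lemma}\label{L:Max}
Let $Z_1,\ldots,Z_n$ be i.i.d.\ and $B>0$. Suppose that the functions $\varphi_1,\ldots,\varphi_N$ and the numbers $v_1,\ldots,v_N$ satisfy $\|\varphi_k\|_\infty\leq B$ and $\E[\varphi_k(Z_1)^2]\leq Bv_k$ for all $k$. Then
\[
\E\max_{k\leq N}\bigg(\frac1n\sum_{i=1}^n\varphi_k(Z_i)-\E\varphi_k(Z_1)-v_k\bigg)\leq\frac{B\log(N)}{n}.
\]
\end{Lemma}

\begin{proof}
For bounded random variables $U_1,\ldots,U_N$, Jensen's inequality gives
\begin{equation}\label{eq.softmax}
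\E\max_kU_k\leq\log\E\max_ke^{U_k}\leq\log\sum_k\E e^{U_k}.
\end{equation}
Since $e^x\leq1+x+x^2$ for $|x|\leq1$,
\[
\E e^{\varphi_k(Z_1)/B}\leq1+\frac{\E\varphi_k(Z_1)+v_k}{B}\leq e^{(\E\varphi_k(Z_1)+v_k)/B}.
\]
By independence, $U_k:=\sum_{i=1}^n(\varphi_k(Z_i)-\E\varphi_k(Z_1)-v_k)/B$ satisfies $\E e^{U_k}\leq1$. Now apply \eqref{eq.softmax} and multiply by $B/n$.
\end{proof}

\subsection{Neural networks}

The remarks in this subsection are not needed for the proof. Suppose that $\log\mN_{\mF}(1/n)\leq n\rho_n$ and $\inf_{f\in\mF}\|f-f_0\|^2\leq\rho_n$ for some $\rho_n\geq1/n$. Apart from the term $4\Delta_n(\wh f,f_0)$, the bound \eqref{eq.BSH} with $\delta=1/n$ is then of the order
\[
\rho_n+(\log(n)/n)^{2\beta/d}.
\]
Theorem 3.4 of \cite{BSH} concerns sparse ReLU networks of depth $L$ and compositional densities. It is obtained by inserting into the oracle inequality the entropy and approximation bounds of \cite{SH,SHV}. These amount to taking $\rho_n$ of the order $L\phi_n\log^2(n)$, where $\phi_n$ is the regression rate of the compositional class. Inserting them into \eqref{eq.BSH} instead replaces the factor $\log^4(n)$ in that theorem by $\log^2(n)$.

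One can also use the freedom in the bandwidth. For $h=(\rho_n\log(n)/n)^{1/(2\beta+d)}$, a choice that depends on $\beta$, Theorem \ref{T:Oracle} yields the order
\[
\rho_n+(\rho_n\log(n)/n)^{2\beta/(2\beta+d)}.
\]
If $\rho_n$ is smaller than $n^{-2\beta/d}$ by a power of $n$, so is this rate. In that case $h\ll n^{-1/d}$, a regime in which the heuristic discussion in Section 3 of \cite{BSH} expects the method to break down.

\section{Related literature}\label{S:Lit}

The closest work is \cite{BSH}, and we know of no other argument for its oracle inequality. Several ingredients of our proof already appear there. Besides the splitting into bias and centered noise and the reduction to a finite cover, these are the representation \eqref{eq.swap} and the idea of combining the Cauchy--Schwarz inequality with a bound on the local number of design points; see the proof of Lemma 7.2 in \cite{BSH}. There, \eqref{eq.swap} prepares the Poissonization, after which the terms are regrouped by bins and concentration is proved for the sum over the bins. Our simplification comes from staying with the sum over $\ell$ and bounding the variance of its terms directly. As the resulting bound is linear in the largest local count, only the mean of this count is needed, and no exceptional event arises.

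The remaining tools are classical. Lemma \ref{L:Max} is the exponential moment computation underlying Bernstein's inequality. It parallels Lemma 5 of Liang, Rakhlin and Sridharan \cite{LRS} for Rademacher sums. Obtaining fast rates by subtracting a quadratic term is the method of shifted, or offset, empirical processes \cite{Wegkamp,LM,LRS,ZH}. The variance bound \eqref{eq.schur} below is an instance of Schur's test for integral operators, and the bias bound is the usual Taylor argument, cf.\ Proposition 1.2 in \cite{Tsybakov}.

Neural networks have been trained on kernel density estimates before, in the pattern recognition literature \cite{Trentin}. Rates for structured densities are also known for networks that minimize an $L^2$-criterion \cite{VTA} or solve a classification problem \cite{DFGM}. Those two results concern different estimators.

\section{Proofs for Section \ref{S:Main}}\label{S:Proofs}

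We use two facts about the kernel, which are proved in Section \ref{S:Tech}.

\begin{Lemma}\label{L:Kernel}
Under the assumptions of Theorem \ref{T:Oracle}, the following holds.
\begin{itemize}
\item[(i)] $\|b\|_\infty\leq\kappa Fh^\beta$.
\item[(ii)] There is a random variable $D>0$, determined by the design points, such that
\[
\sup_{\bu\in\R^d}\frac1n\sum_{i=1}^n|K_h(\bu-\bX_i)|\leq D
\quad\text{and}\quad
\E D\leq2\|K\|_\infty^d\Big(4^dF+\frac{\log(n)}{nh^d}\Big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:Oracle}]
We may assume that $N:=\mN_{\mF}(\delta)$ is finite. Write $\wh g:=\wh f-f_0$, and let $g=f-f_0$ with $f\in\mF$, so that $\|g\|_\infty\leq2F$.

\medskip\noindent
\textbf{Decomposition.} As $Y_i-f(\bX_i)=(\xi+b-g)(\bX_i)$, the least squares loss of $f$ equals $\|\xi+b\|_n^2+\mL(g)$, where $\mL(g):=\|g\|_n^2-2\langle\xi+b,g\rangle_n$. Define
\[
S(g):=\|g\|^2-2\|g\|_n^2,\qquad T(g):=8\langle\xi,g\rangle_n-\|g\|_n^2 .
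\]
Because $8st-t^2\leq16s^2$ for real $s,t$,
\begin{equation}\label{eq.split}
\begin{aligned}
\|g\|^2&=4\mL(g)+S(g)+T(g)+8\langle b,g\rangle_n-\|g\|_n^2\\
&\leq4\mL(g)+S(g)+T(g)+16\|b\|_\infty^2 .
\end{aligned}
\end{equation}
For deterministic $f$, we have $\E\langle\xi,g\rangle_n=0$ by \eqref{eq.swap}. The definition of $\Delta_n$ and the inequality $2|st|\leq4s^2+t^2/4$ therefore give
\[
\E\mL(\wh g)-\Delta_n(\wh f,f_0)\leq\E\mL(g)=\|g\|^2-2\int bgf_0\leq\tfrac54\|g\|^2+4\|b\|_\infty^2 .
\]
Evaluating \eqref{eq.split} at $\wh g$ and taking expectations, we arrive at
\begin{equation}\label{eq.basic}
R(\wh f,f_0)\leq\E\big[S(\wh g)+T(\wh g)\big]+32\|b\|_\infty^2+4\Delta_n(\wh f,f_0)+5\inf_{f\in\mF}\|f-f_0\|^2 .
\end{equation}

\medskip\noindent
\textbf{Covering.} Let $f_1,\ldots,f_N\in\mF$ be a $\delta$-cover and $g_k:=f_k-f_0$. For some random $k$ we have $|\wh g-g_k|\leq\delta$, and hence $|\wh g^{\,2}-g_k^2|\leq4F\delta$. Passing from $\wh g$ to $g_k$ thus changes $S+T$ by at most $16F\delta+\frac{8\delta}{n}\sum_i|\xi(\bX_i)|$. For every $\bx$, $\E|\xi(\bx)|\leq2\E|\KDE(\bx)|\leq2\kappa F$, and $\xi$ is independent of the design points. Since $\kappa\geq1$,
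\begin{equation}\label{eq.cover}
\E\big[S(\wh g)+T(\wh g)\big]\leq\E\max_kS(g_k)+\E\max_kT(g_k)+32\kappa F\delta .
\end{equation}

\medskip\noindent
\textbf{The design points.} Apply Lemma \ref{L:Max} to $\bX_1,\ldots,\bX_n$ with $\varphi_k=-2g_k^2$, $v_k=\|g_k\|^2$ and $B=16F^2$. Both conditions follow from $g_k^2\leq4F^2$, and the conclusion reads
\begin{equation}\label{eq.S}
\E\max_kS(g_k)\leq16F^2\,\frac{\log(N)}{n}.
\end{equation}

\medskip\noindent
\textbf{The kernel sample.} Condition on the design points and take $D$ from Lemma \ref{L:Kernel}. Then $\|\psi_g\|_\infty\leq2FD$. By the Cauchy--Schwarz inequality with weights $|K_h(\bu-\bX_i)|/n$, and since $f_0\leq F$,
\begin{equation}\label{eq.schur}
\int\psi_g^2f_0\leq F\int_{\R^d} \frac Dn\sum_{i=1}^n|K_h(\bu-\bX_i)|\,g(\bX_i)^2\,d\bu=\kappa FD\|g\|_n^2 .
\end{equation}
Hence Lemma \ref{L:Max} applies conditionally to $\bX_1',\ldots,\bX_n'$ with $\varphi_k=8\psi_{g_k}$, $v_k=\|g_k\|_n^2$ and $B=64\kappa FD$. By \eqref{eq.swap}, the expression being maximized is $T(g_k)$. Averaging over the design points yields
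\begin{equation}\label{eq.T}
\E\max_kT(g_k)\leq64\kappa F\,\E[D]\,\frac{\log(N)}{n}.
\end{equation}

\medskip
Insert \eqref{eq.cover}, \eqref{eq.S} and \eqref{eq.T} into \eqref{eq.basic}, and bound $\|b\|_\infty$ and $\E D$ by Lemma \ref{L:Kernel}. As $4^dF\geq1$, this is the assertion with the stated constants.
\end{proof}

\section{Proofs for Section \ref{S:Proofs}}\label{S:Tech}

\begin{proof}[Proof of Lemma \ref{L:Kernel}]
(i) Fix $\bx$, put $m:=\lfloor\beta\rfloor$ and let $P(\by):=\sum_{|\bgamma|_1\leq m}\partial^{\bgamma}f_0(\bx)\by^{\bgamma}/\bgamma!$. If $|\by|_\infty\leq h$, Taylor's theorem provides a $\tau\in[0,1]$ (for $m=0$, take $\tau=1$) with
\[
|f_0(\bx+\by)-P(\by)|=\bigg|\sum_{|\bgamma|_1=m}\frac{\by^{\bgamma}}{\bgamma!}\big(\partial^{\bgamma}f_0(\bx+\tau\by)-\partial^{\bgamma}f_0(\bx)\big)\bigg|\leq Qh^\beta .
\]
Since $K$ is of order $m$, we have $\int K_hP=f_0(\bx)$. Consequently,
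\[
|b(\bx)|=\bigg|\int K_h(\by)\big(f_0(\bx+\by)-P(\by)\big)\,d\by\bigg|\leq\kappa Qh^\beta\leq\kappa Fh^\beta .
\]

(ii) Let $M_i:=\#\{j:|\bX_j-\bX_i|_\infty\leq2h\}\geq1$ and
\[
D:=\frac{\|K\|_\infty^d}{nh^d}\max_{i\leq n}M_i .
\]
Only design points within distance $h$ of $\bu$ contribute to $\sum_j|K_h(\bu-\bX_j)|$. If $\bX_i$ is one of them, then $M_i$ counts all of them. This proves the first claim. Given $\bX_i$, the variable $M_i-1$ is binomial with $n-1$ trials and success probability at most $F(4h)^d$. Using $e-1\leq2$, we get
\[
\E e^{M_i}\leq e\big(1+2F(4h)^d\big)^{n-1}\leq\exp\big(1+2nF(4h)^d\big).
\]
By \eqref{eq.softmax}, $\E\max_iM_i\leq\log(n)+1+2nF(4h)^d$. The second claim follows because $1\leq\log(n)$.
\end{proof}

\end{document}
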